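# A short proof of the Dang–Istas theorem on negative power variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang and Istas showed that negative power variations estimate both indices of a self-similar symmetric stable process with stationary increments, at a rate governed by a covariance sum. We give a complete one-page proof that uses no distribution theory, regularisation or stable densities. In a separate section we show that their covariance hypothesis does not depend on the exponent at which it is imposed.

## 1. The theorem

Let $X=(X(t))_{t\in\mathbb R}$ be an $H$-self-similar symmetric $\alpha$-stable (S$\alpha$S) process with stationary increments, where $0<\alpha\le2$. Fix $K\ge1$ and real numbers $a_0,\dots,a_K$ with $\sum_j a_j=0$. Put
$$
\Delta_{p,n}X=\sum_{j=0}^K a_jX\Big(\frac{p+j}{n}\Big),\qquad Y_p=\Delta_{p,1}X,\qquad
V_n(q)=\frac1{n-K+1}\sum_{p=0}^{n-K}|\Delta_{p,n}X|^{-q}.
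$$
Write $\mathbb E e^{itY_0}=e^{-|\sigma t|^\alpha}$. As in [DI], we take $\sigma>0$; otherwise neither the statistics nor the hypothesis below are defined.

Fix $0<w<\frac12$ and $0<v<u<\frac12$, and set
$$
c(q)=\frac{\Gamma(\frac{1-q}2)}{\sqrt\pi\,\Gamma(1+\frac q2)},\qquad
h(x)=u\ln\Gamma\Big(1+\frac vx\Big)-v\ln\Gamma\Big(1+\frac ux\Big).
$$
We will show that $h$ is a bijection from $(0,\infty)$ to $(-\infty,0)$. Let $\varphi=h^{-1}$ on $(-\infty,0)$ and $\varphi=0$ on $[0,\infty)$. The estimators are
$$
\widehat H_n=\frac1w\log_2\frac{V_n(w)}{V_{n/2}(w)},\qquad
\widehat\alpha_n=\varphi\Big(u\ln\frac{V_n(v)}{c(v)}-v\ln\frac{V_n(u)}{c(u)}\Big).
$$
Here $n\ge 2K$, and $n$ is even whenever $n/2$ occurs.

These are exactly the estimators of [DI], with $(\beta,\beta_1,\beta_2)=(-w,-u,-v)$. The constant $C(u,v)$ there equals $v\ln c(u)-u\ln c(v)$. Their $\widehat\alpha_n$ is written with $n^{-qH}V_n(q)$ in place of $V_n(q)$, but the powers of $n$ cancel.

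Let $b_n>0$ tend to $0$. We write $Z_n=O_{\mathbb P}(b_n)$ if the sequence $Z_n/b_n$ is tight. For $0<q<\frac12$, the covariance hypothesis is
$$
\frac1n\sum_{|k|\le n}|r_q(k)|=O(b_n^2),\qquad\text{where } r_q(k)=\operatorname{cov}\big(|Y_0|^{-q},|Y_k|^{-q}\big).
\tag{A$_q$}
$$

**Theorem 1** ([DI, Theorem 2.1]). *Suppose that $(\mathrm A_q)$ holds for $q\in\{u,v,w\}$. Then*
$$
\widehat H_n-H=O_{\mathbb P}(b_n),\qquad \widehat\alpha_n-\alpha=O_{\mathbb P}(b_n).
$$
*In particular, both estimators are consistent.*

In [DI] the hypothesis is stated for one fixed exponent, but the proof applies the resulting variance bound at all three. Theorem 1 is therefore what their argument establishes. The next result shows that the literal, one-exponent reading is also true.

**Theorem 2.** *If $(\mathrm A_q)$ holds for one $q\in(0,\frac12)$, it holds for every $q\in(0,\frac12)$ with the same sequence $b_n$.*

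## 2. Previous work and what is new

The only complete proof of Theorem 1 that I know is the original one. It rests on Theorem 4.1 and Lemmas 4.1–4.5, 4.10 and 4.11 of [DI]. Its main analytic step computes $\mathbb E|Y_0|^{-q}$ from the Fourier transform of the tempered distribution $|x|^{-q}$. This requires a mollifier, a pointwise convolution estimate and two passages to the limit.

Dang's later extension [D] quotes the auxiliary results of [DI]. Mazur, Otryakhin and Podolskij [MOP] obtain limit laws for negative power variations of one particular model, linear fractional stable motion, and estimate $\alpha$ differently.

The moment formula itself is classical [SS, Z], but quoting it only moves the work elsewhere. Janson's derivation [J, Example B.15] also regularises a distributional Fourier transform. Another standard derivation writes $Y_0$ as a Gaussian variance mixture, which requires positive stable laws and their moments.

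This note makes two contributions.

1. **A direct proof of Theorem 1 (Section 3).** Pairing $Y_0$ with an independent Gaussian reduces the existence and the value of its negative moments to one application of Tonelli's theorem. A single formula for $h'$ gives monotonicity, surjectivity and differentiability of the inverse, without Stirling's formula. Both estimation errors are then read off one exact identity. The proof does not need the further assumptions in [DI] that $b_{n/2}=O(b_n)$ and that the filter has higher vanishing moments.

2. **A two-sided covariance estimate (Section 4).** The same pairing determines $r_q(k)$ up to constant factors, which proves Theorem 2. The earlier estimates in [PTA] and [DI, Theorem 4.2] are upper bounds by a larger quantity, under an extra separation condition. To my knowledge the two-sided estimate is new. Section 3 does not depend on it.

The Gaussian pairing is an instance of Parseval's relation [F, §XV.3]. The use of Chebyshev's inequality followed by the delta method is standard, and is also how [DI] concludes. I claim no novelty for these tools.

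## 3. Proof of Theorem 1

**Step 1: negative moments.** Let $G\sim N(0,2)$ be independent of $Y_0$, so that $\mathbb Ee^{itG}=e^{-t^2}$. Computing $\mathbb Ee^{itGY_0}$ in the two possible orders gives
$$
\mathbb E\,e^{-|tY_0|^2}=\mathbb E\,e^{-|t\sigma G|^\alpha}. \tag{1}
$$
For $q,\gamma>0$ and real $x$, a change of variable gives
$$
\int_0^\infty e^{-|tx|^\gamma}\,qt^{q-1}\,dt=\Gamma(1+q/\gamma)\,|x|^{-q}, \tag{2}
$$
with both sides infinite when $x=0$. Integrate (1) against $qt^{q-1}dt$. By Tonelli's theorem,
$$
\Gamma(1+q/2)\,\mathbb E|Y_0|^{-q}=\Gamma(1+q/\alpha)\,\sigma^{-q}\,\mathbb E|G|^{-q}.
$$
For $0<q<1$ we have $\mathbb E|G|^{-q}=\pi^{-1/2}\int_0^\infty x^{-q}e^{-x^2/4}dx=2^{-q}\pi^{-1/2}\Gamma(\frac{1-q}2)$. Hence
$$
M_q:=\mathbb E|Y_0|^{-q}=(2\sigma)^{-q}\,c(q)\,\Gamma(1+q/\alpha)\in(0,\infty). \tag{3}
$$
In particular, $|Y_0|^{-q}$ is square integrable for $q<\frac12$.

**Step 2: inverting $h$.** Euler's series [AS, 6.3.16] states that, for $z>-1$,
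$$
(\ln\Gamma)'(1+z)=\Gamma'(1)+\sum_{k\ge1}\Big(\frac1k-\frac1{k+z}\Big).
$$
It gives
$$
h'(x)=\frac{uv}{x^2}\sum_{k\ge1}\Big(\frac1{k+v/x}-\frac1{k+u/x}\Big)
=\frac{uv(u-v)}{x}\sum_{k\ge1}\frac1{(kx+u)(kx+v)}>0 .
$$
The term $k=1$ alone is not integrable at $0$, so $h(0+)=-\infty$. Also $h(\infty)=0$, since $\Gamma(1)=1$. Thus $h$ is a bijection from $(0,\infty)$ to $(-\infty,0)$ with differentiable inverse. In particular, $\varphi$ is differentiable at $h(\alpha)$.

**Step 3: the errors.** We use the following fact twice.

> $(*)$ If $Z_n=z+O_{\mathbb P}(b_n)$ and $\Phi$ is measurable and differentiable at $z$, then $\Phi(Z_n)=\Phi(z)+O_{\mathbb P}(b_n)$.

Indeed, $|\Phi(y)-\Phi(z)|\le C|y-z|$ on a neighbourhood of $z$, and $Z_n$ lies in that neighbourhood with probability tending to $1$.

The sequence $(Y_p)$ is stationary, because $X$ has stationary increments and $\sum_j a_j=0$. By self-similarity, $(n^H\Delta_{p,n}X)_p$ has the same law as $(Y_p)_p$. So $T_n(q)=n^{-qH}V_n(q)/M_q$ has mean $1$. For $q\in\{u,v,w\}$ and $N\in\{n,n/2\}$,
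$$
\operatorname{var}T_N(q)\le\frac1{M_q^2\,(N-K+1)}\sum_{|k|\le n}|r_q(k)|=O(b_n^2).
$$
Chebyshev's inequality and $(*)$ give $\varepsilon_N(q):=\ln T_N(q)=O_{\mathbb P}(b_n)$. By (3),
$$
\ln\frac{V_N(q)}{c(q)}=q\ln\frac{N^H}{2\sigma}+\ln\Gamma\Big(1+\frac q\alpha\Big)+\varepsilon_N(q).
$$
Substituting this identity into the definitions of the estimators yields
$$
\widehat H_n=H+\frac{\varepsilon_n(w)-\varepsilon_{n/2}(w)}{w\ln2},\qquad
\widehat\alpha_n=\varphi\big(h(\alpha)+u\,\varepsilon_n(v)-v\,\varepsilon_n(u)\big).
$$
The first expression is $H+O_{\mathbb P}(b_n)$. The second is $\alpha+O_{\mathbb P}(b_n)$, by Step 2 and $(*)$. ∎

## 4. One exponent is enough

Let $(U,V)$ be jointly S$\alpha$S, with both coordinates of scale $1$. There are a measure $\mu$ and real functions $f,g$ such that
$$
\chi(s,t):=\mathbb Ee^{i(sU+tV)}=\exp\Big(-\int|sf+tg|^\alpha d\mu\Big),\qquad \int|f|^\alpha d\mu=\int|g|^\alpha d\mu=1. \tag{4}
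$$
For $\alpha<2$ this is the standard spectral representation [ST, Theorem 2.4.3]. For $\alpha=2$ and correlation $\rho$, take counting measure on two points, with $f=(1,0)$ and $g=(\rho,\sqrt{1-\rho^2})$.

Define the overlap
$$
m=\int\min(|f|,|g|)^\alpha\,d\mu .
$$
For $\alpha=2$ our choice gives $m=\rho^2$. The same overlap appears in Stoev's mixing criterion for max-stable processes [S].

**Proposition 3.** *For $0<q<\frac12$ there are constants $C_1,C_2>0$, depending only on $\alpha$ and $q$, such that*
$$
C_1\,m\le\operatorname{cov}\big(|U|^{-q},|V|^{-q}\big)\le C_2\,m .
$$
*The upper bound holds for every representation (4), including when $\alpha=2$.*

Since $m$ does not depend on $q$, applying the proposition to $(Y_0,Y_k)/\sigma$ gives $0\le r_{q'}(k)\le C\,r_q(k)$ for any $q,q'\in(0,\frac12)$, with $C$ independent of $k$. This proves Theorem 2.

In the proof below, the idea of averaging over signs to obtain positivity goes back to Koldobsky and Montgomery-Smith [KM]. The second inequality in (6) is a variant of one used in [PTA, Lemma 3.1].

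*Proof of Proposition 3.* **An integral formula.** Let $G,G'$ be independent $N(0,2)$ variables, independent of $(U,V)$. As in (1),
$$
\mathbb Ee^{-x^2U^2-y^2V^2}=\mathbb E\chi(xG,yG').
$$
Integrate over $x,y>0$ against $q^2(xy)^{q-1}dx\,dy$. On the left use (2). On the right substitute $s=x|G|$, $t=y|G'|$ and average over the signs of $G,G'$. All integrands are nonnegative, so
$$
\mathbb E|UV|^{-q}=\kappa^2\int_0^\infty\!\!\int_0^\infty\frac{\chi(s,t)+\chi(s,-t)}2\,(st)^{q-1}ds\,dt,\qquad \kappa=q2^{-q}c(q).
$$
This is finite by (3) and Cauchy–Schwarz.

For $s,t>0$ put $\lambda=s^\alpha+t^\alpha$, and define $D,F$ by $\int|sf\pm tg|^\alpha d\mu=\lambda-D\pm F$. Subtracting the same formula for an independent pair gives
$$
\operatorname{cov}\big(|U|^{-q},|V|^{-q}\big)=\kappa^2\int_0^\infty\!\!\int_0^\infty e^{-\lambda}\big(e^D\cosh F-1\big)(st)^{q-1}ds\,dt. \tag{5}
$$

**Estimates for $D$ and $F$.** For real $x,y$, define $d(x,y)$ and $\theta(x,y)$ by $|x\pm y|^\alpha=|x|^\alpha+|y|^\alpha-d\pm\theta$. Then $D=\int d(sf,tg)\,d\mu$ and $F=\int\theta(sf,tg)\,d\mu$. We claim that
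$$
\Big(1-\frac\alpha2\Big)\min(|x|,|y|)^\alpha\le d\le2\min(|x|,|y|)^\alpha,\qquad |\theta|\le2|xy|^{\alpha/2}. \tag{6}
$$
By symmetry and homogeneity it suffices to take $x=1$ and $0\le y\le1$. The arithmetic–geometric mean inequality and the concavity of $z\mapsto z^{\alpha/2}$ give
$$
1-y^2\le(1-y^2)^{\alpha/2}\le\frac{(1+y)^\alpha+(1-y)^\alpha}2\le(1+y^2)^{\alpha/2}\le1+\frac\alpha2y^2 .
$$
Since $y^2\le y^\alpha$, the bounds on $d$ follow. Also
$$
0\le\theta\le\tfrac12\big((1+y)^2-(1-y)^2\big)=2y\le2y^{\alpha/2},
$$
which proves (6).

Now $|fg|=\min(|f|,|g|)\max(|f|,|g|)$ and $\int\max(|f|,|g|)^\alpha d\mu\le2$. So Cauchy–Schwarz gives $\int|fg|^{\alpha/2}d\mu\le\sqrt{2m}$. Integrating (6), and using $\max(s,t)^\alpha\le\lambda$ and $2(st)^{\alpha/2}\le\lambda$, we obtain
$$
\Big(1-\frac\alpha2\Big)\min(s,t)^\alpha\,m\le D\le2\lambda m,\qquad |F|\le\lambda\sqrt{2m}. \tag{7}
$$

**Lower bound.** Since $D\ge0$, we have $e^D\cosh F-1\ge D+F^2/2\ge0$. We may therefore restrict the integral in (5) to $[1,2]^2$, where $e^{-\lambda}(st)^{q-1}\ge e^{-8}/4$. If $\alpha<2$, then $D\ge(1-\alpha/2)m$ on this square. If $\alpha=2$, then $F=2\rho st$, so $F^2/2\ge2m$ there. Either way the lower bound follows.

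**Upper bound.** If $m>\frac18$, the covariance is at most $\operatorname{var}|U|^{-q}\le8m\operatorname{var}|U|^{-q}$.

Suppose $m\le\frac18$. By (7),
$$
e^D\cosh F-1\le e^{2\lambda m}\cosh\big(\lambda\sqrt{2m}\big)-1 .
$$
The right side is a power series in $m$ with nonnegative coefficients and no constant term. It is therefore at most $8m$ times its value at $m=\frac18$, and that value is at most $e^{\lambda/4}e^{\lambda/2}$. So (5) is at most
$$
8m\,\kappa^2\Big(\int_0^\infty e^{-s^\alpha/4}s^{q-1}ds\Big)^2,
$$
and this integral is finite. ∎

Since $m\le\int|fg|^{\alpha/2}d\mu$, the upper bound contains the covariance inequality of [DI, Theorem 4.2] for real exponents. It also removes the condition there that this integral be bounded away from $1$.

## 5. The four examples of Dang and Istas

Proposition 3 also verifies the hypothesis for all the examples of [DI] at once. As there, assume that $\sum_j j^\ell a_j$ vanishes for $0\le \ell\le L$ but not for $\ell=L+1$, where $L\ge1$.

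In each example, $Y_k$ is a stable integral whose kernel has modulus $|f(x-k)|$, for a nonzero function $f$ that may depend on a second variable. The control measure $\mu$ is invariant under translations in $x$. At least one of $|x|$ and $|x-k|$ is at least $|k|/2$, so Proposition 3 gives
$$
0\le r_q(k)\le C\int_{|x|\ge|k|/2}|f|^\alpha\,d\mu . \tag{8}
$$
If the right side is $O(|k|^{-\gamma})$, then summing over $k$ shows that Theorem 1 applies with
$$
b_n=\begin{cases}n^{-1/2},&\gamma>1,\\ \sqrt{(\ln n)/n},&\gamma=1,\\ n^{-\gamma/2},&0<\gamma<1.\end{cases} \tag{9}
$$

* **Stable Lévy motion, including Brownian motion.** Here $f$ has compact support, so $b_n=n^{-1/2}$.

* **Well-balanced linear fractional stable motion** ($0<H<1$, $H\ne1/\alpha$). Here $f(x)=\sum_j a_j|j-x|^{H-1/\alpha}$, which is $O(|x|^{H-1/\alpha-L-1})$ at infinity by Taylor's formula. Thus $\gamma=\alpha(L+1-H)$. This improves [DI, Theorem 3.3], which gives (9) with $\gamma/2$ in place of $\gamma$. I do not claim optimality for $\gamma\le1$; for the one-sided motion, [MOP] obtains a faster rate when $\gamma<1$.

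* **Fractional Brownian motion** ($0<H<1$, $H\ne\frac12$). This is the previous case with $\alpha=2$. Then $\gamma>2$, so $b_n=n^{-1/2}$.

* **Takenaka's process** ($0<\nu<1$). The control measure is $r^{\nu-2}dx\,dr$. The kernel of $X(t)$ is $\mathbf 1_{B_t\triangle B_0}=\mathbf 1_{B_0}+(1-2\cdot\mathbf 1_{B_0})\mathbf 1_{B_t}$, where $B_t=\{(x,r):|x-t|\le r\}$. We may therefore take $f=\sum_j a_j\mathbf 1_{B_j}$. This function is bounded and vanishes unless $\big|r-|x|\big|\le K$. So (8) is $O(|k|^{\nu-1})$ and $b_n=n^{(\nu-1)/2}$, as in [DI].

The central limit theorems that [DI] proves for two of these examples are separate from its main theorem and are not treated here.
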